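\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\per}{per}
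\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\EG}{EG}
\DeclareMathOperator{\CEG}{CEG}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title[The derived category of a mutation class]{The derived category of a mutation class of quivers with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keller--Yang's derived equivalence for a mutation of quivers with potential depends on a choice of splitting. For every non-degenerate quiver with potential, in any characteristic, we show that the splittings can be chosen along the cluster exchange graph so that compositions of these equivalences are path independent and double mutations are inverse spherical twists. The resulting system is unique up to right equivalences. We also show that the spherical twist group of any quiver with potential without loops acts faithfully on the space of stability conditions. This extends theorems of Buan--Qiu--Zhou on unpunctured surfaces.
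\end{abstract}

\keywords{Quivers with potential, Ginzburg dg algebras, derived equivalences, spherical twists, stability conditions}

\maketitle

\section{Introduction}

Derksen--Weyman--Zelevinsky \cite{DWZ} mutate a quiver with potential (QP) in two steps. An explicit pre-mutation is followed by a \emph{splitting} into a reduced and a trivial part. Keller--Yang \cite{KY} lifted mutation to an equivalence between derived categories of Ginzburg dg algebras. The splitting is not unique, and the equivalence depends on it. So two mutation sequences that lead to the same heart may identify the categories in different ways.

Buan--Qiu--Zhou \cite{BQZ} treated this problem for the QPs of triangulated unpunctured surfaces. Their main theorem asserts that, on finite dimensional derived categories, the composition of Keller--Yang's equivalences along a sequence of flips depends only on the first and last decorated triangulations. From it they obtain a canonical 3-Calabi--Yau category, and the faithfulness of the action of the spherical twist group $\ST$ on stability conditions. Their method uses a model of objects and morphisms by arcs and angles. For Dynkin quivers, Qiu--Woolf \cite{QW} proved that the action on the principal component is free. For a general non-degenerate QP, a theorem of Keller--Nicol\'as \cite[Theorem~5.6]{K2} identifies the cluster exchange graph $\CEG$ with the quotient by $\ST$ of the exchange graph $\EG^\circ$ of reachable hearts. Here the covering group is described as $\ST/\ST_0$, where $\ST_0$ is the kernel of the action \cite[\S2.5]{KQ}.

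We remove the restriction to surfaces. The Jacobian algebra may be infinite dimensional, and the characteristic is arbitrary.

\begin{thmx}[see Theorem~\ref{thm:main}]\label{thma}
Let $(Q,W)$ be a non-degenerate QP. One can choose a QP for each vertex of $\CEG$, and a splitting for each oriented edge, so that the associated Keller--Yang equivalences have the following properties.
\begin{enumerate}
\item Their composition along a walk in $\EG^\circ$ depends only on the ends of the walk.
\item Two consecutive forward mutations at a vertex compose to the inverse spherical twist at that vertex.
\end{enumerate}
Such a system of equivalences is unique up to right equivalences of the chosen QPs.
\end{thmx}

Both properties hold on the whole derived category, as isomorphisms of bimodules. Each equivalence depends only on an edge of $\CEG$, and not on its infinitely many lifts to $\EG^\circ$. It also has a description without choices, as a truncated morphism complex of the dg cluster category.

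We do not obtain a local rule for the splittings. Such a rule needs care even for surfaces: in Section~\ref{sec:ex} we show that, for an annulus in characteristic different from $2$, the obvious splittings violate (1) by a sign. So the splittings in \cite[Theorem~4.2]{BQZ}, as we read them, have to be adjusted. Our proofs do not use the results of \cite{BQZ}.

\begin{thmx}[see Theorem~\ref{thm:faithful}]\label{thmb}
For any QP without loops, the spherical twist group acts faithfully on the principal component of the space of stability conditions. If the QP is non-degenerate, the group acts freely on $\EG^\circ$; in particular $\ST_0=1$.
\end{thmx}

The proofs have two ingredients. The first is that a composition of Keller--Yang equivalences and twists which preserves the free module is a right equivalence (Theorem~\ref{thm:right}). To prove it we follow the sum of the loops of degree $-2$ through supertraces. This is modelled on the relation between potentials and Calabi--Yau structures found in characteristic zero by Kontsevich--Soibelman \cite{KS} and Van den Bergh \cite{VdB}. Our computation has no denominators, so it can be carried out over the Witt vectors. The second is that a bimodule which is free of rank one can be recovered from its image in the cluster category. The vanishing behind this goes back to Amiot \cite{A} and Plamondon \cite{P}. The idea of recovering a Calabi--Yau dg algebra from its dg cluster category appears in \cite{HK,KL,HI}.

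Section~2 collects background. Section~3 proves the statement on right equivalences, Section~4 proves Theorem~\ref{thma}, and Section~5 proves Theorem~\ref{thmb}.

We work over an algebraically closed field $\kk$. Paths are composed from left to right and functors from right to left. Modules are right modules, and commutators are graded.

\section{Preliminaries}

\subsection{Quivers with potential and Ginzburg dg algebras}

All quivers $Q$ are finite and have no loops. A potential $W$ is a possibly infinite linear combination of non-trivial cycles. In Section~3 we need coefficients in a local domain $R$, so we allow this in the definitions. Statements about derived categories are always over $\kk$.

The graded quiver $\overline Q$ has the arrows $a$ of $Q$ in degree $0$, reverse arrows $a^*$ in degree $-1$, and a loop $t_i$ of degree $-2$ at each vertex. The \emph{Ginzburg dg algebra} $\Gamma=\Gamma(Q,W)$ is its graded path algebra, completed at the arrow ideal $\m$. Writing $t=\sum_it_i$, the differential is
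\[ da=0,\qquad da^*=\partial_aW,\qquad dt=\sum_a[a,a^*]. \]
Let $P_i=e_i\Gamma$, and let $S_i$ be its top. We call the elements of $\bigoplus_ie_i\Gamma e_i$ \emph{diagonal}. Primes indicate the same objects for a second QP $(Q',W')$.

The finite dimensional derived category $\D_{fd}(\Gamma)$ is generated by the $S_i$ and lies in $\per\Gamma$, which is Krull--Schmidt \cite[Lemma~2.17, Theorem~2.19]{KY}. Its canonical heart $\h_\Gamma$ has simples $S_i$. The Calabi--Yau property (\cite{K1}, \cite[Appendix]{KY}) gives
\begin{equation}\label{eq:CY}
\Hom(E,\Gamma)\cong\Hom_\kk(H^3E,\kk)\qquad\text{for }E\in\D_{fd}(\Gamma).
\end{equation}

By an \emph{equivalence} $\D(\Gamma')\to\D(\Gamma)$ we mean one of the form $-\otimes^L_{\Gamma'}X$, for a dg bimodule $X$. Two equivalences are \emph{isomorphic} if their bimodules are isomorphic in the derived category of bimodules. They are then naturally isomorphic as functors. For a homomorphism $g\colon\Gamma'\to\Gamma$, let ${}_g\Gamma$ be $\Gamma$ with left action through $g$.

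A \emph{right equivalence} $\rho\colon(Q',W')\to(Q,W)$ is a continuous isomorphism of completed path algebras which takes vertices to vertices, and $W'$ to $W$ up to cyclic equivalence. Thus we allow the vertices to be relabelled. All homomorphisms below are continuous and take vertices bijectively to vertices.

\begin{lemma}\label{lem:lift}
A right equivalence $\rho$ extends uniquely to a dg isomorphism $\rho_*\colon\Gamma'\to\Gamma$ with $\rho_*(t')=t$. If $R$ has characteristic zero, every dg isomorphism $g$ with $g(t')=t$ is of this form.
\end{lemma}

\begin{proof}
Existence is proved in \cite[Lemma~2.9]{KY}. The formula there has coefficients in $R$, and can be checked over the fraction field.

Let $g$ be a dg isomorphism with $g(t')=t$, and let $g_0$ be its degree zero part. This is a right equivalence $(Q',W')\to(Q,g_0W')$. The map $f=g\,(g_0)_*^{-1}\colon\Gamma(Q,g_0W')\to\Gamma$ fixes $t$ and the arrows of $Q$. Hence the elements $r_a=f(a^*)-a^*$ satisfy $\sum_a(ar_a-r_aa)=0$.

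Every path in $r_a$ contains exactly one starred arrow. If some $r_a$ is non-zero, fix a path length that occurs. Among the terms of that length in all the $r_a$, take those whose starred arrow is furthest to the right. Their contributions to $\sum ar_a$ cannot cancel with each other or with $\sum r_aa$. So all $r_a$ vanish, which proves uniqueness.

It follows that $\partial_a(g_0W'-W)=0$ for all $a$. For a cycle $w$ of length $n$, the sum $\sum_aa\,\partial_aw$ is cyclically equivalent to $nw$. So in characteristic zero $g_0W'$ and $W$ are cyclically equivalent.
\end{proof}

We also write $\rho$ for the equivalence given by ${}_{\rho_*}\Gamma$, and call it a right equivalence.

\subsection{Mutations and Keller--Yang's equivalences}

Suppose that $Q$ has no 2-cycles, and fix a vertex $k$. Let $\alpha,\gamma$ range over the arrows ending at $k$, and $\beta$ over those starting at $k$. The pre-mutation $(\widetilde Q,\widetilde W)$ replaces these by reverse arrows $\alpha',\beta'$ and adds arrows $[\alpha\beta]$. Its potential is $\widetilde W=[W]+\sum[\alpha\beta]\beta'\alpha'$, where $[W]$ is $W$ with each $\alpha\beta$ replaced by $[\alpha\beta]$.

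Put $e=1-e_k$, write $s(\gamma)$ for the source of $\gamma$, and consider the dg module
\[ \mu_k\Gamma=e\Gamma\oplus zP_k\oplus\bigoplus_\gamma w_\gamma P_{s(\gamma)},\qquad |z|=-1,\quad|w_\gamma|=0,\quad dz=\sum_\gamma w_\gamma\gamma. \]
The algebra $\widetilde\Gamma=\Gamma(\widetilde Q,\widetilde W)$ acts on it from the left. The idempotent at $k$ projects onto the last two terms. Arrows of $\overline Q$ not incident with $k$ act on $e\Gamma$ by left multiplication, and the others act by
\begin{equation}\label{eq:KY}
\begin{gathered}
{}[\alpha\beta]e=\alpha\beta,\qquad[\alpha\beta]^*e=0,\qquad\alpha'e=w_\alpha,\qquad\beta'^*e=z\beta,\\
\beta'z=-\beta^*,\qquad\alpha'^*z=-\alpha t_k,\qquad\widetilde t_kz=-zt_k,\\
\beta'w_\gamma=-\partial_{\gamma\beta}W,\qquad\alpha'^*w_\gamma=-\alpha\gamma^*,\qquad\widetilde t_kw_\gamma=-z\gamma^*.
\end{gathered}
\end{equation}
This is the bimodule of \cite[\S3]{KY}, written in our conventions. The Leibniz rule holds over any $R$, by the identities $\partial_\beta W=\sum_\gamma(\partial_{\gamma\beta}W)\gamma$ and $\partial_\gamma W=\sum_\beta\beta\,\partial_{\gamma\beta}W$.

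A \emph{splitting} at $k$ consists of a QP $(Q',W')$ with no 2-cycles in $W'$, and a right equivalence
\[ \pi\colon\Big(Q'\sqcup\{u_j,v_j\}_j,\ W'+\sum_ju_jv_j\Big)\longrightarrow(\widetilde Q,\widetilde W). \]
Splittings exist over $\kk$ by \cite[Theorem~4.6]{DWZ}. The Ginzburg algebra of the source of $\pi$ projects quasi-isomorphically onto $\Gamma'$ \cite[Lemma~2.10]{KY}. This projection has a dg section $\iota$, which fixes all $a,a^*$ and sends $t'$ to $t-\sum_j[u_j^*,v_j^*]$. Through $\pi_*\iota$, the module $\mu_k\Gamma$ becomes a $\Gamma'$-$\Gamma$-bimodule. By \cite[Theorem~3.2]{KY} it defines an equivalence
\[ \kappa\colon\D(\Gamma')\to\D(\Gamma), \]
the \emph{Keller--Yang equivalence} of the splitting. If $\rho$ is a right equivalence with target $(Q',W')$, then $\kappa\rho$ is the Keller--Yang equivalence of the splitting $\pi\circ(\rho\oplus\id)$.

A QP is \emph{non-degenerate} if neither its quiver nor that of any iterated mutation has 2-cycles.

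\subsection{Spherical twists and exchange graphs}\label{sec:EG}

Each $S_k$ is spherical, so it has a twist $\phi_k=\phi_{S_k}$, which is an autoequivalence of $\D(\Gamma)$ \cite{ST,AL}. The inverse $\phi_k^{-1}$ is given by the dg ideal
\[ I_k=\m+\textstyle\bigoplus_{i\ne k}Re_i. \]
We have $\phi_S(S)\cong S[-2]$, and $\Psi\phi_S\Psi^{-1}\cong\phi_{\Psi S}$ for any equivalence $\Psi$. Let $\ST=\ST(\Gamma)$ be the group of isomorphism classes of equivalences generated by the $\phi_k$. Theorem~\ref{thm:faithful} will show that it embeds in $\Aut\D_{fd}(\Gamma)$, so it is the usual spherical twist group.

Now let $(Q,W)$ be non-degenerate. We use the following facts from \cite{KY}; see also \cite[\S7]{K3}. The object $\kappa(\Gamma')=\mu_k\Gamma$ is the forward mutation of the silting object $\Gamma$ at $P_k$, and
\begin{equation}\label{eq:double}
\mu_k\mu_k\Gamma\cong\phi_k^{-1}\Gamma.
\end{equation}
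Moreover $\kappa(S_k')\cong S_k[1]$. For $i\ne k$, the object $\kappa(S_i')$ is $\phi_k^{-1}S_i$ if $Q$ has an arrow $i\to k$, and is $S_i$ otherwise.

Let $\EG^\circ$ be the oriented graph of the silting objects reachable from $\Gamma$ by forward and backward mutations, with forward mutations as edges. By \eqref{eq:double}, the backward mutation of $\Gamma$ is $\phi_k\kappa(\Gamma')$. Hence each $M\in\EG^\circ$ has the form $\Psi(\Gamma')$, where $\Psi$ is a composition of Keller--Yang equivalences and twists. The map $M\mapsto\h_M=\Psi(\h_{\Gamma'})$ identifies $\EG^\circ$ with the exchange graph of reachable hearts.

By \eqref{eq:double}, $\ST$ acts on $\EG^\circ$. By the description of the $\kappa(S_i')$, the twists of the simples of any $\h_M$ generate $\ST$. We define
\[ \CEG=\EG^\circ/\ST. \]
This is the oriented cluster exchange graph, by \cite[Theorem~5.6]{K2} and \cite[\S2.5]{KQ}. If an edge $e\colon T\to T'$ is the orbit of $M\to\mu_kM$, we write $\bar e\colon T'\to T$ for the orbit of $\mu_kM\to\mu_k\mu_kM$. For an unpunctured surface, the vertices of $\CEG$ are the triangulations, and $\EG^\circ$ is the graph of decorated triangulations used in \cite{BQZ}.

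\section{Keller--Yang's equivalences and right equivalences}

This section proves the following theorem.

\begin{theorem}\label{thm:right}
Let $F\colon\D(\Gamma')\to\D(\Gamma)$ be a composition of Keller--Yang equivalences, twists $\phi_k$, right equivalences and their inverses, between non-degenerate QPs. If $F(\Gamma')\cong\Gamma$, then $F$ is isomorphic to a right equivalence.
\end{theorem}

We work over a local domain $R$. The quivers $Q$ and $Q'$ have no 2-cycles, so that $d\m^n\subset\m^{n+1}$.

\subsection{Supertraces}

Let $\K\subset\Gamma$ be the closure of the span of all commutators, and put $\Gamma_\natural=\Gamma/\K$.

\begin{definition}
A \emph{model} is a dg $\Gamma'$-$\Gamma$-bimodule $X$ which is finitely generated and projective as a graded $\Gamma$-module, and such that $\m'$ acts nilpotently on $X/X\m$.
\end{definition}

Since $\Gamma$ lies in non-positive degrees, filtering by the degrees of the generators shows that a model is cofibrant as a right module. Tensor products of models are models, and they compute derived tensor products.

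The supertrace
\[ \str\colon\End_\Gamma(X)\cong X\otimes_\Gamma\Hom_\Gamma(X,\Gamma)\to\Gamma_\natural \]
is a continuous chain map which vanishes on commutators. On an even endomorphism it is the sum of the diagonal entries, with a minus sign for each odd generator. The left action on a model is continuous, so we obtain a chain map $\tr_X\colon\Gamma'_\natural\to\Gamma_\natural$. We have $\tr_{X'\otimes X}=\tr_X\circ\tr_{X'}$.

Call $X$ \emph{normalised} if $\tr_X(t')-t$ is a boundary in $\Gamma_\natural$. This property is preserved by tensor products.

\begin{lemma}\label{lem:normal}
Right equivalences, Keller--Yang equivalences and the twists $\phi_k^{\pm1}$ are given by normalised models. These are defined over $R$, compatibly with base change, whenever the potentials, right equivalences and splittings are.
\end{lemma}

\begin{proof}
For right equivalences, use Lemma~\ref{lem:lift}.

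In \eqref{eq:KY}, only the arrows $\alpha'$ act non-trivially modulo $\m$, so $\mu_k\Gamma$ is a model. The diagonal entries of $\widetilde t$ are the $t_i$ for $i\ne k$, together with $-t_k$ at the odd generator $z$. So its supertrace is $t$. Finally, $\pi_*\iota(t')$ differs from $\widetilde t$ by commutators.

The right module $I_k$ has as generators the $e_i$ with $i\ne k$ and the arrows $x$ of $\overline Q$ starting at $k$. It is a model because $\m^2\subset I_k\m$. We have $te_i=e_i\cdot t_i$ and $tx=t_k\cdot x$. The latter gives a diagonal entry only for the even generator $x=t_k$. So the supertrace is $t$.

The inverse bimodule is the dual $\Hom_{\Gamma^{\mathrm{op}}}(I_k,\Gamma)$ of the left module $I_k$. The left action on it is the transpose of right multiplication on $I_k$, so the mirror image of the preceding computation applies.
\end{proof}

\begin{lemma}\label{lem:acyclic}
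Let $C$ be a model. Let $\eps\in\End_\Gamma(C)$ have degree $-1$, commute with the $e_i'$ and satisfy $d\eps=1$. Then
\[ \tr_C(t')=d\,\str\Big(\eps t'+\sum c(q_1,\dots,q_m)\,\eps q_1\cdots\eps q_m\Big). \]
The sum runs over $m\in\{2,3\}$ and over possibly trivial paths $q_j$ whose product is a cycle. The coefficients depend only on $(Q',W')$.
\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo boundaries. Since $d(\eps f)=f-\eps\,df$, we have $\str(f)\equiv\str(\eps\,df)$ for every endomorphism $f$. Apply this first to $t'$, and then to $(\eps a-a\eps)a^*$, noting that $\eps a-a\eps$ is closed. We get
\[ \str(t')\equiv\sum_a\str\big((\eps a-a\eps)a^*\big)\equiv\sum_a\str(\eps a\eps\,\partial_aW')-\sum_a\str(\eps^2a\,\partial_aW'). \]
For $b\in\Gamma'$ of degree zero we have $\eps^2b=d(\eps^3b)$, so the last sum is a boundary.

For elements of degree zero put $\omega(b_0,b_1)=\str(\eps b_0\eps b_1)$. Taking the supertrace of $d(\eps b_0\eps b_1\eps b_2)$ gives
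\[ \omega(b_0b_1,b_2)\equiv\omega(b_0,b_1b_2)+\omega(b_1,b_2b_0). \]
By induction on $n$,
\[ \omega(a_1\cdots a_n,b)\equiv\sum_j\omega(a_j,\ a_{j+1}\cdots a_n\,b\,a_1\cdots a_{j-1}). \]
For a cycle $w$, the case $b=1$ gives
\[ \sum_a\omega(a,\partial_aw)\equiv\omega(w,1)=-\str(\eps^2w)\equiv0. \]
Every primitive used has the stated form. Those belonging to $w$ have total path length equal to the length of $w$, so their sum over the terms of $W'$ converges.
\end{proof}

\subsection{From bimodules to homomorphisms}

Identify the vertices of $Q'$ and $Q$. Let $X$ be a model, and let $v\in\bigoplus_ie_iX^0e_i$ be a cocycle such that $b\mapsto vb$ is a homotopy equivalence of right modules $\Gamma\to X$.

\begin{definition}
A \emph{straightening} of $(X,v)$ is a pair $(g,h)$. Here $g\colon\Gamma'\to\Gamma$ is a dg homomorphism fixing the $e_i$, and $h\colon\Gamma'\to X$ is a continuous linear map of degree $-1$ killing the $e_i$, such that
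\begin{align}
h(xy)&=h(x)g(y)+(-1)^{|x|}xh(y),\label{eq:h1}\\
xv-vg(x)&=dh(x)+h(dx).\label{eq:h2}
\end{align}
\end{definition}

Values $g(x)\in e_i\m e_j$ and $h(x)\in e_iXe_j$ on the arrows $x\colon i\to j$ extend uniquely to a continuous algebra map $g$ and a continuous map $h$ satisfying \eqref{eq:h1}. It is enough to check $dg=gd$ and \eqref{eq:h2} on arrows. Indeed, once $dg=gd$, both sides of \eqref{eq:h2} satisfy $f(xy)=f(x)g(y)+xf(y)$.

\begin{lemma}\label{lem:straight}
A straightening exists. For any straightening there is an exact sequence of models
\[ 0\to X\to C\to{}_g\Gamma[1]\to0 \]
with $C$ contractible as a right module. Consequently $\tr_X(t')-g(t')$ is a boundary in $\Gamma_\natural$, and after any base change $R\to\kk$ the bimodules $X$ and ${}_g\Gamma$ are isomorphic in the derived category.
\end{lemma}

\begin{proof}
We define $g$ and $h$ on the arrows $x$ of degree $0$, $-1$ and $-2$ in turn. At each stage they are already defined on $dx$, and \eqref{eq:h2} for $dx$ gives
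\[ d\big(xv-h(dx)\big)=vg(dx). \]
The element $g(dx)$ is closed, and multiplication by $v$ is a quasi-isomorphism. So there are $g(x)$ and $h(x)$ with $dg(x)=g(dx)$ and $xv-h(dx)-vg(x)=dh(x)$. We have $g(x)\in\m$, because $x$ has negative degree or joins distinct vertices.

Let $C=X\oplus s\Gamma$ be the cone of $v$, with $|s|=-1$ and $ds=v$. Extend the left action by
\[ x\cdot s=(-1)^{|x|}\big(sg(x)+h(x)\big). \]
Associativity is \eqref{eq:h1}, and the Leibniz rule is \eqref{eq:h2}. This gives the exact sequence, which splits as a sequence of graded right modules. Hence $\tr_C=\tr_X-g$. A contraction $\eps$ of $C$ can be replaced by $\sum e_i\eps e_i$, so Lemma~\ref{lem:acyclic} applies.
\end{proof}

\begin{lemma}\label{lem:darboux}
Let $u\in\Gamma^{-2}$ be diagonal, with $u-t\in d\Gamma+\K$. There is a dg automorphism $\theta$ of $\Gamma$ with $\theta(t)=u$ such that, after any base change $R\to\kk$, the bimodules ${}_\theta\Gamma$ and $\Gamma$ are isomorphic in the derived category.
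\end{lemma}

\begin{proof}
For each arrow $x\colon i\to j$ of $\overline Q$, choose any $h(x)\in e_i\m e_j$ of degree $|x|-1$. Setting
\[ g(x)=x-dh(x)-h(dx), \]
in order of decreasing degree, defines a straightening of $(\Gamma,1)$. Since $g(x)-x\in\m^2$, the map $g$ is an automorphism. We look for $\theta$ of the form $(1+y)g(-)(1+y)^{-1}$, with $y\in\m$ diagonal of degree zero. By Lemma~\ref{lem:straight}, any such $\theta$ satisfies the assertion about bimodules.

At first take $h(t_i)=0$ for all $i$. Then
\begin{equation}\label{eq:gt}
g(t)=t-\sum_a\big(h(a)g(a^*)+ah(a^*)-h(a^*)g(a)+a^*h(a)\big).
\end{equation}
The cone $C=\Gamma\oplus s\Gamma$ has the contraction $\eps(1)=s$, $\eps(s)=0$. For it,
\[ \str(\eps q_1\cdots\eps q_m)=\pm h(q_1)\cdots h(q_m). \]
So Lemma~\ref{lem:acyclic} gives $g(t)+d\eta(h)\in t+\K$. Here $\eta(h)$ is a convergent sum of diagonal products $h(q_1)\cdots h(q_m)$ with $m\ge2$, whose coefficients do not depend on $h$. Put
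\[ \Phi(h,y)=(1+y)\big(g(t)+d\eta(h)\big)(1+y)^{-1}. \]
This is a diagonal element of $t+\K$.

Let $n\ge2$, and add elements $\delta_a,\delta_{a^*},\delta\in\m^{n-1}$ to $h(a),h(a^*),y$ respectively. By induction on the degree, $g(a)$ and $g(a^*)$ change by elements of $\m^n$, and the value of $h$ on a path of length $l$ changes by an element of $\m^{n+l-2}$. Hence $\eta(h)$ changes within $\m^n$, and $d\eta(h)$ within $\m^{n+1}$. By \eqref{eq:gt}, the change in $\Phi$ modulo $\m^{n+1}$ is
\begin{equation}\label{eq:change}
-\sum_a\big([a,\delta_{a^*}]+[a^*,\delta_a]\big)-[t,\delta].
\end{equation}
The identity $[x_1x_2,q]=[x_1,x_2q]\pm[x_2,qx_1]$ shows that every diagonal element of $\K$ of degree $-2$ and path length $n$ has the form \eqref{eq:change}. There are no non-zero such elements of length less than $2$.

Write $u=u_0+d\xi$, with $u_0\in t+\K$ and $\xi$ both diagonal. Correcting the parameters for $n=2,3,\dots$ and passing to the limit, we solve $\Phi(h,y)=u_0$. Finally, replace $h(t)=0$ by
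\[ h(t)=-\eta(h)-(1+y)^{-1}\xi(1+y). \]
This does not alter $g(a)$ or $g(a^*)$, and it gives $\theta(t)=u_0+d\xi=u$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:right}}

Suppose first that no inverse of a Keller--Yang equivalence occurs in $F$. If $\kk$ has characteristic zero, put $R=\kk$ and $p=0$. If it has characteristic $p>0$, let $R$ be its ring of Witt vectors. This is a complete discrete valuation ring of characteristic zero with $R/p=\kk$.

\emph{Step 1: lifting to $R$.} Let $p>0$. We lift $W$ arbitrarily, and then lift the factors of $F$ one at a time, starting at the target. A twist needs no further data. For a right equivalence, we lift the isomorphism of path algebras and transport the potential.

For a splitting $\pi$ with reduced part $(Q^\circ,W^\circ)$, first lift $\pi$ to an isomorphism of completed path algebras over $R$. Up to cyclic equivalence, the lifted pre-mutated potential pulls back to
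\[ W^\circ_R+\sum_ju_jv_j+p^n\sum_j(u_jf_j+f_j'v_j), \]
where $n=1$, the potential $W^\circ_R$ on $Q^\circ$ lifts $W^\circ$, and $f_j,f_j'\in\m$. The automorphism
\[ u_j\mapsto u_j-p^nf_j',\qquad v_j\mapsto v_j-p^nf_j \]
turns this into an expression of the same shape with $2n$ in place of $n$. Iterating and taking the $p$-adic limit gives a splitting over $R$ which reduces to $\pi$.

By Lemma~\ref{lem:normal}, in either characteristic $F$ is given by the reduction of a normalised model $X$ over $R$.

\emph{Step 2: straightening.} Since $F(\Gamma')\cong\Gamma$, we can label the vertices so that $F(P_i')\cong P_i$. As $R$ is local, the graded module $e_iX$ is a finite sum of shifts of modules $P_j$. If the differential of a generator $x$ has a unit coefficient, then $x$ and $dx$ generate a contractible summand, which we remove. We arrive at a module whose differential takes values in its product with $(p,\m)$. Its reduction is quasi-isomorphic to $P_i$, and its generators are counted by the spaces $\Hom(P_i,S_j[n])$. So it has a single generator, of degree zero, and is $P_i$.

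This provides a cocycle $v$ as above. Let $(g,h)$ be a straightening of $(X,v)$. By Lemma~\ref{lem:straight}, $F$ is induced by $g\otimes\kk$, which is therefore a quasi-isomorphism. Over $\kk$ the right module $\m$ is cofibrant, so
\[ \m\otimes^L_\Gamma\Gamma/\m=\m/\m^2, \]
with zero differential. The same holds for $\Gamma'$. Hence $g\otimes\kk$ induces a bijection $\m'/\m'^2\to\m/\m^2$. So does $g$, because $R$ is local. By completeness $g$ is an isomorphism.

\emph{Step 3: normalisation.} Since $X$ is normalised, Lemma~\ref{lem:straight} gives $g(t')-t\in d\Gamma+\K$. Choose $\theta$ as in Lemma~\ref{lem:darboux} with $\theta(t)=g(t')$. By Lemma~\ref{lem:lift}, $\theta^{-1}g$ comes from a right equivalence over $R$. Let $\rho$ be its reduction. Over $\kk$ we have ${}_\theta\Gamma\cong\Gamma$, hence ${}_g\Gamma\cong{}_{\theta^{-1}g}\Gamma$. Thus $F\cong\rho$.

\emph{Step 4: inverses.} Let $\kappa$ be a Keller--Yang equivalence at $k$, and let $\bar\kappa$ be one for a second mutation at $k$. By \eqref{eq:double} and the case just proved, $\phi_k\kappa\bar\kappa$ is isomorphic to a right equivalence $\rho$. So $\kappa^{-1}\cong\bar\kappa\rho^{-1}\phi_k$, which reduces the general case to the one above. \qed

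\section{Intrinsic derived equivalences}

We first show that $\ST$ acts freely on $\EG^\circ$, by passing to the cluster category. This lets us construct an equivariant family of equivalences, which Theorem~\ref{thm:right} then identifies with those of Keller--Yang.

\subsection{The construction}

For now $(Q,W)$ is any QP without loops. Let $\N\subset\D(\Gamma)$ be the localising subcategory generated by the compact objects $S_i$. By \cite{N}, every $Z$ lies in a functorial triangle
\[ NZ\to Z\to LZ\to NZ[1],\qquad NZ\in\N,\quad LZ\in\N^\perp, \]
and $L$ embeds the cluster category $\per\Gamma/\D_{fd}(\Gamma)$ in $\N^\perp$.

Let $A$ be a dg algebra in non-positive degrees. The same construction applies to $A$-$\Gamma$-bimodules, using the compact objects $A\otimes_\kk S_i$. Forgetting the left action preserves both the localising subcategory and its orthogonal, so it commutes with $L$. Equivalences preserve $\D_{fd}$, so they commute with $L$ too.

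\begin{lemma}\label{lem:gap}
The cone of $\Gamma\to L\Gamma$ has cohomology only in degrees $\ge2$.
\end{lemma}

\begin{proof}
We show that $H^i(N\Gamma)=0$ for $i\le2$. A map from the compact object $\Gamma[-i]$ to $N\Gamma$ factors through some $E\in\D_{fd}(\Gamma)$ \cite[Lemma~2.3]{N}, and hence through $\tau_{\le2}E$. By \eqref{eq:CY},
\[ \Hom(\tau_{\le2}E,N\Gamma)=\Hom(\tau_{\le2}E,\Gamma)=0.\qedhere \]
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\psi\in\ST$. Then $L\psi Z\cong LZ$ for every $A$-$\Gamma$-bimodule $Z$. If $\psi(\Gamma)\cong\Gamma$ as right modules, then $\psi\cong\id$.
\end{proposition}

\begin{proof}
The cone of the bimodule map $Z\otimes^L_\Gamma I_k\to Z$ is $Z\otimes^L_\Gamma\Gamma/I_k$, which lies in $\N$ as a right module. So $L\phi_k^{-1}Z\cong LZ$. Applying this to $\phi_kZ$ gives $L\phi_kZ\cong LZ$, and the first claim follows.

Let $X$ be the bimodule of $\psi$, so that $LX\cong L\Gamma$ as bimodules. Suppose that $X\cong\Gamma$ as right modules. Then $X$ has cohomology in degrees $\le0$, while the cone of $X\to LX$ has cohomology in degrees $\ge2$. Truncating in the derived category of bimodules, we obtain
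\[ X\cong\tau_{\le0}LX\cong\tau_{\le0}L\Gamma\cong\Gamma.\qedhere \]
\end{proof}

For the rest of this section, $(Q,W)$ is non-degenerate. Each $M\in\EG^\circ$ is $\Psi(\Gamma')$ for an equivalence $\Psi$ which conjugates $\ST(\Gamma')$ to $\ST(\Gamma)$. So Proposition~\ref{prop:rigid}, applied to $\Gamma'$, shows that $\ST$ acts freely on $\EG^\circ$.

\begin{construction}\label{con}
For each vertex $T$ of $\CEG$, choose a lift $M_T\in\EG^\circ$. Choose also a QP $(Q_T,W_T)$, with Ginzburg algebra $\Gamma_T$, and a composition $\Psi_{M_T}\colon\D(\Gamma_T)\to\D(\Gamma)$ of Keller--Yang equivalences and twists which sends $\Gamma_T$ to $M_T$. For the orbit of $\Gamma$, take $\Gamma$ itself and the identity. Put
\[ \Psi_{\psi M_T}=\psi\,\Psi_{M_T}\qquad(\psi\in\ST). \]
This is well defined because the action is free. For an edge $e$ of $\CEG$ with a lift $M\to M'$, put $\kappa_e=\Psi_M^{-1}\Psi_{M'}$. Up to isomorphism this does not depend on the lift.
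\end{construction}

\begin{definition}
A \emph{coherent system} consists of
\begin{itemize}
\item a QP $(Q_T,W_T)$ for each vertex $T$ of $\CEG$, equal to $(Q,W)$ at the orbit of $\Gamma$;
\item a Keller--Yang equivalence $\kappa_e\colon\D(\Gamma_{T'})\to\D(\Gamma_T)$ for each edge $e\colon T\to T'$;
\item an equivalence $\Psi_M\colon\D(\Gamma_T)\to\D(\Gamma)$ with $\Psi_M(\Gamma_T)\cong M$, for each $M\in\EG^\circ$ over $T$, with $\Psi_\Gamma=\id$.
\end{itemize}
These must satisfy two conditions.
\begin{enumerate}
\item[(C1)] $\Psi_{M'}\cong\Psi_M\kappa_e$ for every edge $M\to M'$ over $e$.
\item[(C2)] $\kappa_e\kappa_{\bar e}\cong\phi_k^{-1}$, where $k$ is the vertex of $Q_T$ at which $\kappa_e$ mutates.
\end{enumerate}
\end{definition}

By (C1), the composition of the $\kappa_e^{\pm1}$ along any walk from $M$ to $M'$ is $\Psi_M^{-1}\Psi_{M'}$. So the next theorem contains Theorem~\ref{thma}.

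\begin{theorem}\label{thm:main}
Let $(Q,W)$ be non-degenerate.
\begin{enumerate}
\item Construction~\ref{con} gives a coherent system.
\item For two coherent systems $(\kappa_e,\Psi_M)$ and $(\kappa_e',\Psi_M')$, there are right equivalences $\rho_T$ such that $\Psi_M'\cong\Psi_M\rho_T$ and $\rho_T\kappa_e'\cong\kappa_e\rho_{T'}$.
\item In a coherent system, let $X_M$ be the bimodule of $\Psi_M$. Then $Y_T=LX_M$ depends only on $T$. The left action gives a quasi-isomorphism $\Gamma_T\to\tau_{\le0}\RHom_\Gamma(Y_T,Y_T)$, and the bimodule of $\kappa_e$ is
\[ \tau_{\le0}\RHom_\Gamma(Y_T,Y_{T'}). \]
\end{enumerate}
\end{theorem}

\subsection{Compatibility/Proof of Theorem~\ref{thm:main}}

(1) Condition (C1) holds by construction. Let $M\to M'$ lift $e\colon T\to T'$. Then $\kappa_e(\Gamma_{T'})\cong\mu_k\Gamma_T$ for some vertex $k$. Let $\kappa$ be the Keller--Yang equivalence of any splitting of $(Q_T,W_T)$ at $k$. Theorem~\ref{thm:right} applies to $\kappa^{-1}\kappa_e$, so $\kappa_e\cong\kappa\rho$ for a right equivalence $\rho$. Thus $\kappa_e$ is the Keller--Yang equivalence of a splitting whose reduced part is $(Q_{T'},W_{T'})$.

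By \eqref{eq:double}, the lift of $\bar e$ starting at $M'$ ends at $\psi M$, where $\psi=\Psi_M\phi_k^{-1}\Psi_M^{-1}\in\ST$. Hence
\[ \kappa_e\kappa_{\bar e}\cong\Psi_M^{-1}\Psi_{\psi M}\cong\Psi_M^{-1}\psi\,\Psi_M\cong\phi_k^{-1}, \]
which is (C2).

(2) We claim that every coherent system satisfies
\begin{equation}\label{eq:equiv}
\Psi_{\psi M}\cong\psi\,\Psi_M\qquad(\psi\in\ST).
\end{equation}
Let $S$ be a simple of $\h_M$. For $\psi=\phi_S^{-1}$, the claim follows from (C1) and (C2). Applying this case to $\phi_SM$, whose heart has the simple $S[-2]$, gives the claim for $\psi=\phi_S$. These twists generate $\ST$. Moreover $\psi\phi_S^{\pm1}\cong\phi_{\psi S}^{\pm1}\psi$, and $\psi S$ is a simple of $\h_{\psi M}$. So \eqref{eq:equiv} follows by induction on word length.

Consequently $\rho_T=\Psi_M^{-1}\Psi_M'$ depends only on $T$. By (C1) it is a composition of Keller--Yang equivalences and their inverses, and it preserves the free module. By Theorem~\ref{thm:right} it is a right equivalence. The last isomorphism in (2) follows from (C1).

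(3) The first claim follows from \eqref{eq:equiv} and Proposition~\ref{prop:rigid}. Since $Y_T$ lies in $\N^\perp$, we have
\[ \RHom_\Gamma(Y_T,Y_T)\cong\RHom_\Gamma(X_M,LX_M)\cong L\Gamma_T. \]
So the second claim is Lemma~\ref{lem:gap}. In the same way $\RHom_\Gamma(Y_T,Y_{T'})\cong LB$ as bimodules, where $B$ is the bimodule of $\kappa_e$.

As a right module $B$ is $\mu_k\Gamma_T$, so it has cohomology in degrees $\le0$. Let $Z$ be the cone of $B\to LB$. Lemma~\ref{lem:gap} for $\Gamma_{T'}$ gives $\Hom(\mu_k\Gamma_T,Z[i])=0$ for $i\le1$. The module $P_k$ is the fibre of a map between sums of summands of $\mu_k\Gamma_T$, and the other $P_i$ are such summands. Therefore $H^iZ=0$ for $i\le0$, and $B\cong\tau_{\le0}LB$. \qed

\subsection{An example}\label{sec:ex}

Suppose that $\operatorname{char}\kk\ne2$. Let $Q$ have arrows $a\colon1\to2$, $b\colon2\to3$ and $c\colon1\to3$, and let $W=0$. This QP comes from an annulus with three marked points. We use the obvious splittings, which send each surviving arrow to the arrow of the same name.

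Mutation at $2$ gives the potential $[ab]b'a'$. A second mutation at $2$ returns $(Q,0)$, with arrows $a'',b'',c$, which we identify with $a,b,c$. Let $F$ be the composition of the two equivalences. By Theorem~\ref{thm:right}, $F\cong\phi_2^{-1}\rho$ for an automorphism $\rho$ of $\kk Q$.

Both $F$ and $\phi_2^{-1}$ fix $P_1$ and $P_3$, and $\phi_2^{-1}$ is the identity on $\Hom(P_3,P_1)$. By \eqref{eq:KY}, however, $F$ acts on this space by
\[ c\mapsto c,\qquad a''b''\mapsto-[ab]\mapsto-ab. \]
So $\rho$ exchanges the non-isomorphic modules $e_1\kk Q/\kk(c\pm ab)$. Hence $F\not\cong\phi_2^{-1}$, even on $\D_{fd}(\Gamma)$.

Let $\kappa$ be the equivalence for mutation at $1$. In the mutated quiver the vertex $2$ is a source. Let $F'$ be the composition of two equivalences at this source. The assignments $w_{\beta'}\otimes e\mapsto\beta$ and $z\otimes z\mapsto-t_2$ identify its bimodule with $I_2$, so $F'\cong\phi_2^{-1}$. Since $\kappa(S_2')\cong S_2$, we get $\kappa F'\cong\phi_2^{-1}\kappa$.

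The forward mutation sequences $(2,2,1)$ and $(1,2,2)$ both end at $\phi_2^{-1}\mu_1\Gamma$. Their equivalences are $F\kappa$ and $\phi_2^{-1}\kappa$, which are not isomorphic on $\D_{fd}$. The signs printed in \cite[\S2.3]{BQZ} lead to the same result, since they give $a''b''\mapsto[ab]\mapsto-ab$. So the obvious splittings are not coherent.

\section{An application}

\subsection{Stability conditions}

Let $(Q,W)$ be any QP without loops; it may be degenerate and may have 2-cycles. A stability condition on $\D_{fd}(\Gamma)$ amounts to the heart of a bounded t-structure, together with a stability function on it which has the Harder--Narasimhan property \cite[Proposition~5.3]{B}. The \emph{principal component} $\Stab^\circ(\Gamma)$ is the connected component containing the stability conditions with heart $\h_\Gamma$.

A \emph{tilt} of $\h_\Gamma$ is the heart of a t-structure on $\D_{fd}(\Gamma)$ whose aisle lies between $\D_{fd}^{\le-1}$ and $\D_{fd}^{\le0}$. These are the Happel--Reiten--Smal\o\ tilts at arbitrary torsion pairs, and they include $\h_\Gamma$ itself.

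\subsection{Faithful actions}

\begin{theorem}\label{thm:faithful}
If $\psi\in\ST(\Gamma)$ preserves a tilt of $\h_\Gamma$, then $\psi\cong\id$. In particular, $\ST(\Gamma)$ embeds in $\Aut\D_{fd}(\Gamma)$ and acts faithfully on $\Stab^\circ(\Gamma)$. If $(Q,W)$ is non-degenerate, then $\ST(\Gamma)$ acts freely on the set of reachable hearts and their tilts.
\end{theorem}

\begin{proof}
The hypothesis implies that each $\psi^{\pm1}S_i$ has cohomology in degrees $\ge-1$. So $\Hom(\psi^{\pm1}\Gamma,S_i[-n])=0$ for $n\ge2$. The top cohomology of a non-zero perfect module is finitely generated over $H^0\Gamma$, and so maps onto some $S_i$. Hence $\psi^{\pm1}\Gamma$ has cohomology in degrees $\le1$.

By Lemma~\ref{lem:gap}, the map
\[ \Hom(Z,\Gamma)\to\Hom(Z,L\Gamma)=\Hom(LZ,L\Gamma) \]
is bijective for $Z=\Gamma$, $\psi\Gamma$ and $\psi^{-1}\Gamma$. Since $\psi$ commutes with $L$, it follows that $L$ is fully faithful on the two objects $\Gamma$ and $\psi\Gamma$. By Proposition~\ref{prop:rigid} their images are isomorphic. So $\psi\Gamma\cong\Gamma$, and the same proposition gives $\psi\cong\id$.

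An element acting trivially on $\D_{fd}(\Gamma)$ or on $\Stab^\circ(\Gamma)$ preserves $\h_\Gamma$, so it is trivial. For the last claim, apply the first one to the iterated mutations of $(Q,W)$, as in Section~\ref{sec:EG}.
\end{proof}

Bridgeland--Smith \cite{BS} work modulo the \emph{negligible} autoequivalences, which act trivially on the principal component, and King--Qiu \cite{KQ} work modulo $\ST_0$. Neither quotient changes the spherical twist group.

\begin{corollary}
For every QP without loops, the only negligible element of $\ST(\Gamma)$ is the identity. For every non-degenerate QP, including those of punctured surfaces, the covering $\EG^\circ\to\CEG$ has group $\ST(\Gamma)$.
\end{corollary}

\begin{thebibliography}{BQZ}

\bibitem[A]{A} C.~Amiot, Cluster categories for algebras of global dimension 2 and quivers with potential, \emph{Ann. Inst. Fourier} 59 (2009), 2525--2590.

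\bibitem[AL]{AL} R.~Anno and T.~Logvinenko, Spherical DG-functors, \emph{J. Eur. Math. Soc.} 19 (2017), 2577--2656.

\bibitem[B]{B} T.~Bridgeland, Stability conditions on triangulated categories, \emph{Ann. of Math.} 166 (2007), 317--345.

\bibitem[BS]{BS} T.~Bridgeland and I.~Smith, Quadratic differentials as stability conditions, \emph{Publ. Math. IH\'ES} 121 (2015), 155--278.

\bibitem[BQZ]{BQZ} A.~B.~Buan, Y.~Qiu and Y.~Zhou, Decorated marked surfaces III: The derived category of a decorated marked surface, arXiv:1804.00094.

\bibitem[DWZ]{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, Quivers with potentials and their representations I: Mutations, \emph{Selecta Math.} 14 (2008), 59--119.

\bibitem[HI]{HI} N.~Hanihara and O.~Iyama, Silting correspondences and Calabi--Yau dg algebras, arXiv:2508.12836.

\bibitem[HK]{HK} Z.~Hua and B.~Keller, Cluster categories and rational curves, arXiv:1810.00749.

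\bibitem[K1]{K1} B.~Keller, Deformed Calabi--Yau completions, with an appendix by M.~Van den Bergh, \emph{J. Reine Angew. Math.} 654 (2011), 125--180.

\bibitem[K2]{K2} B.~Keller, On cluster theory and quantum dilogarithm identities, arXiv:1102.4148.

\bibitem[K3]{K3} B.~Keller, Cluster algebras and derived categories, arXiv:1202.4161.

\bibitem[KL]{KL} B.~Keller and J.~Liu, On Amiot's conjecture, arXiv:2311.06538.

\bibitem[KY]{KY} B.~Keller and D.~Yang, Derived equivalences from mutations of quivers with potential, \emph{Adv. Math.} 226 (2011), 2118--2168.

\bibitem[KQ]{KQ} A.~King and Y.~Qiu, Cluster exchange groupoids and framed quadratic differentials, \emph{Invent. Math.} 220 (2020), 479--523.

\bibitem[KS]{KS} M.~Kontsevich and Y.~Soibelman, Stability structures, motivic Donaldson--Thomas invariants and cluster transformations, arXiv:0811.2435.

\bibitem[N]{N} A.~Neeman, The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel, \emph{Ann. Sci. \'Ecole Norm. Sup.} 25 (1992), 547--566.

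\bibitem[P]{P} P.-G.~Plamondon, Cluster characters for cluster categories with infinite-dimensional morphism spaces, \emph{Adv. Math.} 227 (2011), 1--39.

\bibitem[QW]{QW} Y.~Qiu and J.~Woolf, Contractible stability spaces and faithful braid group actions, \emph{Geom. Topol.} 22 (2018), 3701--3760.

\bibitem[ST]{ST} P.~Seidel and R.~Thomas, Braid group actions on derived categories of coherent sheaves, \emph{Duke Math. J.} 108 (2001), 37--108.

\bibitem[VdB]{VdB} M.~Van den Bergh, Calabi--Yau algebras and superpotentials, \emph{Selecta Math.} 21 (2015), 555--603.

\end{thebibliography}

\end{document}
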